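\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\def\calP{\mathcal{P}}
\def\Ed{\mathsf{E}\mathrm{d}}
\newtheorem{observation}{Observation}

\begin{document}

\title{A Simpler Algorithm for Covering Uncertain Points in a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit the center-coverage problem for uncertain points in a tree $T$. Each of $n$ weighted demand points has a discrete probability distribution on $T$, and we seek the fewest centers such that every demand point is within weighted expected distance $\lambda$ of one of them. Wang and Zhang solved the problem in $O(|T|+M\log^2 M)$ time, where $|T|$ counts the vertices of $T$ and $M$ counts the possible locations of all demand points. Their proof needs a special centroid decomposition, dynamic convex hulls, and fractional cascading. We give a short, self-contained proof that needs none of these. After a static preprocessing, our algorithm makes one bottom-up pass over $T$, in which it builds lower envelopes of presorted lines on a stack. It is also faster, running in $O(|T|+M\log M)$ time. A better bound for the $k$-center problem follows.
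\end{abstract}

\section{Introduction}
\label{sec:intro}

Facilities often have to be placed when the positions of their customers are known only through probability distributions. In this paper, we consider such a covering problem on a tree, which was introduced by Wang and Zhang~\cite{WZ19}. Its definition is as follows.

Let $T$ be a tree with $|T|$ vertices, whose edges are segments of positive length. A point of $T$ is given by an edge and a position on it, and $d(x,y)$ is the length of the simple path $\pi(x,y)$ between two points $x$ and $y$. We are given a set $\calP=\{P_1,\ldots,P_n\}$ of {\em uncertain points}. Each $P_i$ has a weight $w_i\geq 0$ and $m_i$ {\em locations} $p_{i1},\ldots,p_{im_i}$ on $T$, with probabilities $f_{i1},\ldots,f_{im_i}\geq 0$ that sum to $1$. We write $M=\sum_{i}m_i$ and
$$\Ed(x,P_i)=w_i\cdot\sum_{j=1}^{m_i}f_{ij}\cdot d(x,p_{ij}).$$
For a given $\lambda\geq 0$, a point $x$ {\em covers} $P_i$ if $\Ed(x,P_i)\leq\lambda$. The {\em center-coverage problem} asks for a smallest set of points of $T$, called {\em centers}, that together cover $\calP$, or for a report that no such set exists.

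The main theorem of~\cite{WZ19} is that this problem can be solved in $O(|T|+M\log^2M)$ time. We give a simpler proof, which yields the stronger bound $O(|T|+M\log M)$. As in~\cite{WZ19}, the algorithm is deterministic, and arithmetic operations and comparisons take unit time. Throughout, $\log x$ means $\max\{1,\log_2x\}$.

The {\em $k$-center problem} asks for the smallest $\lambda$ for which $k$ centers suffice, together with such centers. We solve it in $O(|T|+n^2\log^2n+M\log M\log n)$ time. The bound in~\cite{WZ19} is $O(|T|+n^2\log n\log M+M\log^2M\log n)$.

\subsection{Related Work}

For ordinary weighted demand points at the vertices of a tree, Kariv and Hakimi~\cite{KH79} solved the coverage problem in linear time, and Wang and Zhang~\cite{WZ21} solved the $k$-center problem in $O(n\log n)$ time.

For uncertain points with equally many locations, several special cases have faster algorithms than those of~\cite{WZ19}. Wang and Zhang treated paths~\cite{WZ15} and solved the one-center problem on trees in linear time~\cite{WZ17}. Xu and Zhang~\cite{XZ24} solved the two-center problem on trees in $O(|T|+M\log M)$ time. They also studied general graphs~\cite{XZ25}. For an arbitrary number of centers on a tree, the only near-linear coverage algorithm we know of is that of~\cite{WZ19}.

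\subsection{Our Techniques}

The points covering $P_i$ form a subtree, so the task is to pierce $n$ subtrees. A classical greedy rule does this optimally (see Gavril~\cite{Ga72} for its chordal graph form): going bottom-up, place a center at the highest point of each subtree that is not yet pierced. The algorithm of~\cite{WZ19} also follows this rule. The difficulty is to know which subtrees are pierced, because their total size can be $\Theta(nM)$.

In~\cite{WZ19}, each new center reports and deletes the uncertain points that it covers, which calls for a dynamic range reporting structure. We reverse the question and let each uncertain point ask whether it is already covered. Let $\delta(u)$ be the distance from a vertex $u$ to the nearest center in its subtree. The question for $P_i$ reduces to at most $2m_i$ queries, each for the minimum over a vertical path of $\delta(u)$ plus a linear function of the depth of $u$. The values $\delta(u)$ become known only as the algorithm runs, but {\em the paths and the linear functions do not depend on the centers}. We can thus sort all queries once and distribute them to a fixed family of paths. When the values on such a path are known, one linear scan answers all of its queries.

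The tools for carrying out this plan are not new. The values $\delta(u)$ come from the test of Kariv and Hakimi~\cite{KH79} (see its description in~\cite{WZ21}). The family of paths comes from the rake and compress operations of Miller and Reif~\cite{MR85}, and such hierarchies are a standard way to split tree paths, e.g.,~\cite{Fr97}. The scan is the dual of Graham's~\cite{Gr72}, and closing a vertex set under lowest common ancestors (a ``virtual tree'') is folklore. From~\cite{WZ19} we take the idea of turning expected distances into linear functions by projecting onto a path, the reduction in Section~\ref{sec:reduction}, and the plan of Section~\ref{sec:kcenter}. We prove everything that we use, except for one standard fact: after linear-time preprocessing of a rooted tree, the lowest common ancestor (LCA) of any two vertices can be found in constant time~\cite{BF00}.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:main} presents and analyzes the algorithm, and Section~\ref{sec:prep} supplies its preprocessing. Section~\ref{sec:kcenter} treats the $k$-center problem.

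\section{Preliminaries}
\label{sec:pre}

An uncertain point of weight zero is covered by every center, so we discard it. If none remains, then one arbitrary center is optimal. We call an instance {\em vertex-constrained} if all locations are vertices and $|T|\leq 2M$; a vertex may hold any number of locations. Section~\ref{sec:reduction} reduces the general case to this one, which we assume until then.

Root $T$ at any vertex $r$, and call $h(x)=d(r,x)$ the {\em depth} of a point $x$. The {\em ancestors} of $x$ are the points of $\pi(x,r)$, including $x$. Let $T(x)$ be the set of points that have $x$ as an ancestor. If a vertex $v$ is an ancestor of a vertex $u$, then the vertices of $\pi(u,v)$ form the {\em chain} $[u,v]$, with {\em bottom} $u$ and {\em top} $v$. For each $P_i$, define
$$g_i(x)=\sum_{j=1}^{m_i}f_{ij}\, d(x,p_{ij})-\frac{\lambda}{w_i},\qquad
R_i=\{x\in T: g_i(x)\leq 0\},\qquad
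S_i=\bigcup_{j=1}^{m_i}\pi(p_{ij},r).$$
The {\em region} $R_i$ consists of the points that cover $P_i$. If it is not empty, let $q_i$ be a point of minimum depth in it.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(a)] $R_i$ contains the path between any two of its points, and $R_i\subseteq T(q_i)$ if $R_i\neq\emptyset$.
\item[(b)] $g_i(x)\leq g_i(y)+d(x,y)$ for all points $x$ and $y$. Equality holds if $y$ is the lowest ancestor of $x$ in $S_i$.
\end{enumerate}
\end{observation}
\begin{proof}
(a) The distance to a fixed point is convex along every simple path of $T$. Hence so is $g_i$, which gives the first claim. For $x\in R_i$, the highest point of $\pi(x,q_i)$ is therefore in $R_i$, and so it is $q_i$.

(b) Average the inequalities $d(x,p_{ij})\leq d(x,y)+d(y,p_{ij})$ with the weights $f_{ij}$. If $y$ is the lowest ancestor of $x$ in $S_i$, then every path $\pi(x,p_{ij})$ passes through $y$, so all of them are equalities.
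\qed
\end{proof}

\section{The Algorithmic Scheme}
\label{sec:main}

In this section, we present the algorithm. It starts from two preprocessing lemmas, which are proved in Section~\ref{sec:prep}.

\subsection{The Pieces and the Blocks}
\label{sec:lists}

A {\em piece} of $P_i$ is a chain, stored by its two ends, together with a {\em slope} $s$ and an {\em intercept} $t$ such that $g_i(u)=s\cdot h(u)+t$ for every vertex $u$ of the chain.

\begin{lemma}\label{lem:pieces}
In $O(M\log M)$ time, we can either find that some region is empty or do the following: compute all points $q_i$, make them vertices by subdividing edges, and compute for each $P_i$ at most $2m_i$ pieces whose union is the set of vertices in $S_i\cap T(q_i)$.
\end{lemma}

If a region is empty, then the problem has no solution. Otherwise, we apply the next lemma to the subdivided tree, which has at most $3M$ vertices and which we still call $T$.

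\begin{lemma}\label{lem:blocks}
For a rooted tree with $N$ vertices, we can list in $O(N\log N)$ time a family of chains, called {\em blocks}, of total size $O(N\log N)$, such that any chain given by its ends can be partitioned into $O(\log N)$ blocks in $O(\log N)$ time.
\end{lemma}

We sort the pieces of all uncertain points together by slope. In this order, we partition each piece into blocks and append it to a list $L(B)$ for each block $B$ of its partition. There are at most $2M$ pieces, so this takes $O(M\log M)$ time. The lists have total length $O(M\log M)$, and each is sorted by slope.

\subsection{The Algorithm}

Initially, there are no centers and all uncertain points are unmarked. The algorithm computes a value $\delta(u)$ for each vertex $u$. To {\em scan} a block $B$ means the following: for each piece in $L(B)$, say a piece of $P_i$ with slope $s$ and intercept $t$, mark $P_i$ if
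\begin{equation}\label{eq:test}
t+\min_{u\in B}\big(s\cdot h(u)+\delta(u)\big)\leq 0,
\end{equation}
that is, if $g_i(u)+\delta(u)\leq 0$ for some $u\in B$. We visit the vertices in post-order and process each vertex $v$ in three steps.
\begin{enumerate}
\item Set $\delta(v)$ to the minimum of $\delta(u)+d(u,v)$ over the children $u$ of $v$, or to $\infty$ if $v$ is a leaf.
\item Scan every block whose top is $v$.
\item If some unmarked $P_i$ has $q_i=v$, then place a center at $v$, set $\delta(v)=0$, and scan the blocks of Step~2 once more.
\end{enumerate}
By induction, $\delta(u)$, once set, is the distance from $u$ to the nearest center placed so far in $T(u)$, or $\infty$ if there is none. It does not change after $u$ has been processed.

\begin{lemma}\label{lem:mark}
When Step~3 begins at $q_i$, the uncertain point $P_i$ is marked if and only if a center placed so far covers it.
\end{lemma}
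\begin{proof}
If $P_i$ is marked, then $g_i(u)+d(u,c)\leq 0$ for some vertex $u$ and some center $c$ already placed. By Observation~\ref{obs:basic}(b), $g_i(c)\leq 0$.

Conversely, suppose a center $c$ already placed covers $P_i$. Let $y$ be the lowest ancestor of $c$ in $S_i$, which is a vertex. By Observation~\ref{obs:basic}(b), $g_i(y)+d(y,c)=g_i(c)\leq 0$. Thus $y\in R_i\subseteq T(q_i)$, so $\delta(y)$ has been set, and $g_i(y)+\delta(y)\leq 0$ because $c\in T(y)$. By Lemma~\ref{lem:pieces}, $y$ lies in a piece of $P_i$, and hence in a block $B\subseteq T(q_i)$ whose list contains this piece. If the top of $B$ is $q_i$, then Step~2 has just scanned $B$. Otherwise, its top was processed earlier, and its last scan used the final values of $\delta$ on $B$. In both cases, $B$ was scanned with the present value of $\delta(y)$, so $P_i$ is marked.
\qed
\end{proof}

\begin{lemma}\label{lem:opt}
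The centers placed by the algorithm form an optimal solution. Their number equals the maximum number of pairwise disjoint regions.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mark}, each $P_i$ is covered once $q_i$ has been processed. For each center, choose one $P_i$ that caused it to be placed. We claim that the chosen regions are pairwise disjoint. Suppose two of them, $R_i$ and $R_j$, share a point $x$, where the center $q_i$ was placed before $q_j$. By Observation~\ref{obs:basic}(a), both centers are ancestors of $x$, and by the post-order, $q_j$ is the higher one. Then $q_i\in\pi(x,q_j)\subseteq R_j$. By Lemma~\ref{lem:mark}, $P_j$ was marked when Step~3 began at $q_j$, a contradiction. Since every solution needs distinct centers for disjoint regions, both statements follow.
\qed
\end{proof}

\subsection{The Time Complexity}

\begin{lemma}\label{lem:scan}
A block $B$ can be scanned in $O(|B|+|L(B)|)$ time.
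\end{lemma}
\begin{proof}
As a function of $s$, the minimum in~(\ref{eq:test}) is the lower envelope of the lines $s\mapsto h(u)\cdot s+\delta(u)$, for $u\in B$ with $\delta(u)<\infty$. If there is no such line, then nothing is marked. Otherwise, we insert the lines from the bottom of $B$ to its top, keeping those of the current envelope on a stack in left-to-right order. The values $h(u)$ strictly decrease, so each new line replaces the part of the envelope to the right of a single point. To insert it, we pop the stack while the envelope has a breakpoint and the last breakpoint is on or above the new line, and then we push the new line. Each line is popped at most once, so this takes $O(|B|)$ time. As $L(B)$ is sorted by slope, one simultaneous pass over $L(B)$ and the envelope evaluates~(\ref{eq:test}) for all pieces.
\qed
\end{proof}

\begin{theorem}\label{theo:main}
The center-coverage problem can be solved in $O(|T|+M\log M)$ time.
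\end{theorem}
\begin{proof}
Consider a vertex-constrained instance. The algorithm is correct by Lemma~\ref{lem:opt}. The preprocessing of Section~\ref{sec:lists} takes $O(M\log M)$ time. Each block is scanned at most twice, so by Lemma~\ref{lem:scan} the scans take $O(\sum_B(|B|+|L(B)|))=O(M\log M)$ time. If each block is stored at its top and each index $i$ at $q_i$, then the rest of the traversal takes $O(M)$ time. A general instance costs $O(|T|+M\log M)$ additional time, by Lemma~\ref{lem:reduction} below.
\qed
\end{proof}

\section{A Tree Decomposition and Computing the Pieces}
\label{sec:prep}

In this section, we construct the blocks and the pieces, and then we remove the vertex-constrained assumption.

\subsection{A Decomposition into Blocks}

We build rooted trees $T_0,T_1,\ldots$, whose nodes will be the blocks. The nodes of each $T_l$ are disjoint chains of the given tree, and if $X$ is a child of $Y$ in $T_l$, then the top of $X$ is a child of the bottom of $Y$. The tree $T_0$ is the given tree, with one-vertex chains as nodes.

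To obtain $T_{l+1}$, we traverse $T_l$ top-down. Whenever an unpaired node has exactly one child, we pair it with this child, and we call the two the {\em upper} and the {\em lower} node of the pair. Then we merge each pair into one node and delete the unpaired leaves of $T_l$. This preserves the properties above.

Suppose $T_l$ has $\alpha$ pairs, $\beta$ unpaired leaves, and $\gamma$ other unpaired nodes. Each of the last kind has at least two children, so $\gamma$ is less than the number of leaves, which is at most $\alpha+\beta$. Hence,
$$3\,|T_{l+1}|=3\alpha+3\gamma\leq 4\alpha+\beta+2\gamma\leq 2\,(2\alpha+\beta+\gamma)=2\,|T_l|.$$
The tree is therefore empty after $O(\log N)$ rounds. The chains of one round are disjoint, so the total size of the blocks and the time to list them are $O(N\log N)$.

To partition a chain $[u,v]$, we output the block $\{v\}$ and set $X=\{u\}$ and $Z=\{v\}$. We keep the following invariant: $Z$ is an ancestor of $X$ in the current tree $T_l$, and the part of the chain not yet output is the union of the nodes on the path from $X$ to $Z$, excluding $Z$. Let $Q$ be the set of these nodes. For $l=0,1,\ldots$, we perform the following steps, stopping as soon as $X=Z$.
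\begin{enumerate}
\item[(i)] If $X$ is an upper node or an unpaired leaf, then output $X$ and replace it by its parent.
\item[(ii)] If $Z$ is an upper node, then output its only child and replace $Z$ by that child.
\item[(iii)] Replace $X$ and $Z$ by the nodes of $T_{l+1}$ that contain them.
\end{enumerate}
Steps (i) and (ii) output end nodes of $Q$ and keep the invariant. After them, neither $X$ nor $Z$ is an upper node or an unpaired leaf. Indeed, a new $X$ is the parent of a node that is not a lower node, a new $Z$ is a lower node, and $Z$ is not a leaf as $X\neq Z$. It follows that no node of $Q$ is deleted. Further, an upper node in $Q$ is not $X$, so its only child is in $Q$, and the parent of a lower node in $Q$ is not $Z$, so it is in $Q$. Thus $Q$ splits no pair, and Step~(iii) keeps the invariant too.

Each round takes constant time and outputs at most two blocks. We stop at the latest when $T_l$ has one node. This completes the proof of Lemma~\ref{lem:blocks}.

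\subsection{Computing the Pieces}
\label{sec:pieces}

We compute the depths and the post-order numbers of all vertices, and prepare $T$ for LCA queries. Then we handle each $P_i$ in $O(m_i\log m_i)$ time, as follows.

\subsubsection{The Keys}
Sort the locations of $P_i$ in post-order. The {\em keys} of $P_i$ are the root $r$, these locations, and the LCAs of consecutive locations. There are at most $2m_i$ keys; we sort them in post-order and remove duplicates.

Every vertex $v$ with at least two children in $S_i$ is a key: the last location in the subtree of the first such child and the first location in the subtree of the second are consecutive, and their LCA is $v$. In particular, the LCA of any two keys is a key.

For a key $a\neq r$, let $a'$ be the lowest key that is a proper ancestor of $a$. The key following $a$ in post-order lies in $T(a')\setminus T(a)$. Its LCA with $a$ is thus a key on $\pi(a,a')$ other than $a$, so it is $a'$. Hence we obtain in $O(m_i)$ time the tree on the keys in which $a'$ is the parent of $a$. The paths $\pi(a,a')$, together with $r$, make up $S_i$.

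\subsubsection{The Linear Functions}
A bottom-up pass over the keys computes the total probability $F(a)$ of the locations of $P_i$ in $T(a)$, for each key $a$. Let $x$ move down $\pi(a',a)$. The interior of this path contains no location of $P_i$ and no branching of $S_i$. So $x$ approaches the locations in $T(a)$ and recedes from all the others. On this path, $g_i$ is therefore a linear function of $h(x)$ with slope $1-2F(a)$. Starting from $g_i(r)=\sum_jf_{ij}h(p_{ij})-\lambda/w_i$, a top-down pass computes $g_i$ at all keys, and with it all these linear functions.

\subsubsection{The Highest Points}
By Observation~\ref{obs:basic}(b), $g_i$ attains its minimum on $S_i$, and by linearity it does so at a key. Thus, if $g_i$ is positive at all keys, then $R_i$ is empty and we stop. Otherwise, let $a$ be a key of minimum depth with $g_i(a)\leq 0$. If $a=r$, then $q_i=r$. If $a\neq r$, then $g_i(a')>0$, and by Observation~\ref{obs:basic}(a), $q_i$ is the unique zero of $g_i$ on $\pi(a,a')$; in particular, $q_i\neq a'$. In both cases, $S_i\cap T(q_i)$ is the union of $\pi(a,q_i)$ and the paths $\pi(b,b')$ for the keys $b\neq a$ in $T(a)$. These at most $2m_i$ paths, with their linear functions, give the pieces of $P_i$. (For the one-vertex path $\pi(r,r)$, take $s=0$ and $t=g_i(r)$.)

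So far, each $q_i$ is known as the ancestor of a vertex $a$ at a given depth. To find the edges containing these points, we traverse $T$ once in depth-first order and keep the path from $r$ to the current vertex in an array. On reaching $a$, we locate $q_i$ by binary search on the depths in the array. Finally, we sort the points $q_i$ inside each edge and subdivide the edge at them. The total time for all uncertain points is $O(M\log M)$, which completes the proof of Lemma~\ref{lem:pieces}.

\subsection{Reducing the General Case to the Vertex-Constrained Case}
\label{sec:reduction}

\begin{lemma}\label{lem:reduction}
In $O(|T|+M\log M)$ time, we can transform any instance into an equivalent vertex-constrained one, and map up to $n$ centers back to $T$.
\end{lemma}
\begin{proof}
Sort the locations on each edge and subdivide the edge at them. Repeatedly delete vertices of degree one that hold no location, together with their edges. All paths from a deleted point to the locations enter the remaining subtree at the same point, and that point is at least as good a center. Next, replace each maximal path whose interior vertices have degree two and hold no location by one edge of the same length. This preserves distances. Now every vertex of degree at most two holds a location. There are at most $M$ such vertices and fewer of higher degree, so at most $2M$ in all. To map centers back, sort them along each new edge and walk once along the path that it replaced. Apart from sorting, all of this takes $O(|T|+M)$ time.
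\qed
\end{proof}

The proof of Theorem~\ref{theo:main} is now complete.

\section{The $k$-Center Problem}
\label{sec:kcenter}

The reduction of Lemma~\ref{lem:reduction} does not depend on $\lambda$, so we again assume a vertex-constrained instance. Call $\lambda$ {\em feasible} if $k$ centers suffice for it. For $1\leq i\leq j\leq n$, define
$$\lambda_{ij}=\min_{x\in T}\max\{\Ed(x,P_i),\Ed(x,P_j)\}.$$

\begin{lemma}\label{lem:cand}
The smallest feasible value is one of the values $\lambda_{ij}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:opt}, $\lambda$ is feasible if and only if no region is empty and no $k+1$ regions are pairwise disjoint. Also, $R_i\cap R_j\neq\emptyset$ if and only if $\lambda\geq\lambda_{ij}$, including when $i=j$. So a feasible $\lambda$ remains feasible when it is lowered to the largest $\lambda_{ij}\leq\lambda$.
\qed
\end{proof}

\begin{lemma}\label{lem:pair}
After $O(M\log M)$ time preprocessing, each $\lambda_{ij}$ can be computed in $O(\log^2M)$ time.
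\end{lemma}
\begin{proof}
Compute the keys and the linear functions of Section~\ref{sec:pieces} for $\lambda=0$, so that $\Ed(x,P_i)=w_i\,g_i(x)$. Let $p_i^*$ be a key that minimizes $g_i$. Also store the $2^l$-th ancestors of every vertex, for all $l$. Then the vertex of any given rank on the path between two vertices can be found in $O(\log M)$ time.

We can evaluate $g_i$ at a vertex $v$ in $O(\log M)$ time. The lowest ancestor $y$ of $v$ in $S_i$ is the lowest one whose subtree contains a key of $P_i$. Since subtrees are intervals of the post-order, $y$ is the lower of the LCAs of $v$ with the last key not after $v$ (if any) and with the first key not before $v$. If $y\neq r$, then the last key $a$ not after $y$ lies in $T(y)$, and $a'$ comes after $y$, so $y\in\pi(a,a')$. Thus binary searches among the keys give $g_i(y)$, and $g_i(v)=g_i(y)+h(v)-h(y)$ by Observation~\ref{obs:basic}(b).

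By convexity, moving a point toward $\pi(p_i^*,p_j^*)$ increases neither of the two expected distances. Along this path, one of them is nondecreasing and the other is nonincreasing. Hence $\lambda_{ij}$ is attained at any point of the path where they are equal, or at an end of the path if there is no such point. In the former case, a binary search on the sign of their difference finds an edge containing such a point, with $O(\log M)$ evaluations. Both functions are linear on that edge, so the point is found in constant time.
\qed
\end{proof}

\begin{theorem}
The $k$-center problem can be solved in $O(|T|+n^2\log^2n+M\log M\log n)$ time.
\end{theorem}
\begin{proof}
Compute all $\lambda_{ij}$ by Lemma~\ref{lem:pair} and sort them. By Lemma~\ref{lem:cand}, a binary search with $O(\log n)$ applications of Theorem~\ref{theo:main} to the reduced tree finds the smallest feasible value and its centers. The total time is $O(|T|+n^2\log^2M+M\log M\log n)$. The term $n^2\log^2M$ is $O(n^2\log^2n)$ if $M\leq n^3$, and it is $O(M)$ otherwise.
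\qed
\end{proof}

\end{document}
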